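\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mo}{M_{q,\lambda}}
\newcommand{\Zo}{\mathring{M}_{q,\lambda}}
\newcommand{\Bl}{H_{q',\lambda}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{The sharp range of the Helmholtz decomposition in Morrey and block spaces over Lipschitz domains}
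\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all exponents for which the Helmholtz decomposition holds in the Morrey space $\Mo$, the Zorko space $\Zo$, and the block space $\Bl$ over every bounded or exterior Lipschitz domain in $\R^n$. For $n\ge3$ they are $3/2\le q\le3$ and $\lambda\le n-q$. For $n=2$ they are those with $\lambda\le 2-q/2$ and either $q\ge4/3$ or $\lambda\ge1$. We also give a necessary and sufficient condition for each individual domain. Both results come from a characterization of the boundedness of the Helmholtz projection, in a wide class of function spaces, by a maximal operator built from local solutions of the Neumann problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a vector field $f$ on a domain $\Omega\subset\R^n$, $n\ge2$. A Helmholtz decomposition of $f$ is a splitting
\begin{equation}\label{eq:dec}
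f=\nabla u+w,
\end{equation}
where $w$ is divergence-free and tangent to $\partial\Omega$. In $L^2(\Omega)$ this splitting always exists and is orthogonal. We write $\Q f=\nabla u$, so that $\mathbf P=\mathbf I-\Q$ is the Helmholtz projection. This projection removes the pressure from the Navier--Stokes equations, and a theory of these equations in a given function space usually starts from its boundedness there. Among Morrey spaces, those with $\lambda=n-q$ are of special interest, as they are invariant under the Navier--Stokes scaling.

In $L^q(\Omega)$, the decomposition holds for all $1<q<\infty$ on smooth bounded domains (Fujiwara and Morimoto \cite{FM}), on bounded or exterior $C^1$ domains (Simader and Sohr \cite{SS}), and on bounded convex domains (Geng and Shen \cite{GS}). Fr\"ohlich \cite{Fr} added Muckenhoupt weights in the $C^1$ case. For bounded Lipschitz domains, Fabes, Mendez, and Mitrea \cite{FMM} showed that the exponents which work on all domains are exactly $3/2\le q\le3$ when $n\ge3$. In the plane the range is $4/3\le q\le4$ \cite{Mi}, and for exterior Lipschitz domains we refer to \cite{TW}. Turning to Morrey spaces, Sengupta and Sil \cite{SeS} obtained Hodge decompositions on sufficiently smooth bounded domains. Ferreira and Santana \cite{FS} proved \eqref{eq:dec} in Morrey, Zorko, and block spaces, for all exponents and $n\ge3$, when $\Omega$ is $\R^n$, $\R^n_+$, or a bounded or exterior $C^1$ domain. Their theorem is our starting point.

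Some Morrey estimates on bounded Lipschitz domains can also be drawn from the literature. For $q=2$ and $\lambda\le n-2$ they belong to the De Giorgi--Campanato theory (see \cite{Tr}). Moreover, the results of Geng \cite{Ge} and of Yang, Chang, Yang, and Yuan \cite{YCYY} give weighted $L^q$ bounds for $\Q$; see \cite[Section 1]{YYY}. Taking as weights powers of the maximal function of a cube, one gets Morrey bounds for $q\ge3/2$, $\lambda\le n(1-q/3)$ if $n\ge3$, and for $q\ge4/3$, $\lambda\le2-q/2$ if $n=2$.

Here we determine the exact range for bounded and for exterior Lipschitz domains (Theorem \ref{thm:range}). The range given by weights turns out to be optimal when $n=3$ and too small in every other dimension. For $n\geq3$, the exact range contains the scaling-invariant spaces $M_{q,n-q}$ with $3/2\le q\le3$. In the plane it contains exponents $q$ arbitrarily close to $1$. We also characterize the exponents that work on a fixed domain (Theorem \ref{thm:domain}), and hence the Lipschitz domains on which the full conclusion of \cite{FS} is valid (Corollary \ref{cor:all}).

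The flattening argument of \cite{SS,FS} requires a small Lipschitz constant, so we proceed differently. We dominate $\Q$ by a sparse bilinear form, in the spirit of \cite{BFP}, in which averages are taken against gradients of local solutions of the Neumann problem. These averages define a maximal operator $\cN$, and we prove that $\Q$ is bounded on a space if and only if $\cN$ is bounded on that space and on its associate (Theorem \ref{thm:general}). This is an analogue of Rutsky's theorem \cite{Ru} relating the Riesz transforms to the Hardy--Littlewood operator. The idea of characterizing global gradient bounds by local solutions is due to Shen, who did so for the Dirichlet problem in $L^q$ \cite{Sh1} and in $L^2$ with an $A_1$ weight \cite{Sh2}. Two further points are specific to Morrey spaces. If $\lambda\ge n-1$, then $\cN$ is always bounded on $\Mo$, because a Lipschitz boundary is almost flat at most locations and scales. If $\lambda<n-1$, large arrays of small cones make the Morrey norm behave like the $L^q$ norm, and this produces the lower bound on $q$.

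\subsection{Statement of the main results}

By a \emph{Lipschitz domain} we mean a connected open set $\Omega\subset\R^n$, $n\geq 2$, with non-empty compact boundary, which near each boundary point is, after a rotation, the region above a Lipschitz graph. Thus $\Omega$ is bounded or exterior. Functions on $\Omega$, including gradients, are extended by zero to $\R^n$, and we use the same symbol for scalar and vector-valued spaces. Throughout,
\[
1<q<\infty,\qquad 0\le\lambda<n,\qquad \alpha:=\frac{n-\lambda}{q},
\]
and $q'$ is the conjugate exponent. Cubes have sides parallel to the axes, $\ell(I)$ is the side length of $I$, and $aI$ is the concentric open cube of side $a\ell(I)$. We put $\av{f}{s,E}:=(|E|^{-1}\int_E|f|^s)^{1/s}$. Up to equivalence of norms, the next two definitions are those of \cite{FS}.

\begin{definition}[Morrey, Zorko, and Block Spaces]
The Morrey space $\Mo$ consists of the functions on $\R^n$ with
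\[
\|f\|_{\Mo}:=\sup_I\ell(I)^{-\lambda/q}\|f\|_{L^q(I)}=\sup_I\ell(I)^{\alpha}\av{f}{q,I}<\infty .
\]
A \emph{block} is a function $b$ that vanishes outside a cube $I$ and satisfies $\|b\|_{L^{q'}}\le\ell(I)^{-\lambda/q}$. The block space $\Bl$ consists of the sums $\sum c_kb_k$ with blocks $b_k$ and $(c_k)\in\ell^1$, normed by the infimum of $\sum|c_k|$. The subspaces of functions vanishing outside $\Omega$ are denoted by $\Mo(\Omega)$ and $\Bl(\Omega)$. The Zorko space $\Zo(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $\Mo(\Omega)$.
\end{definition}

\begin{definition}[Solenoidal and Irrotational Fields]
Let $Y$ be $\Zo(\Omega)$, $\Bl(\Omega)$, or $\Mo(\Omega)$. Then $GY$ is the space of gradients $\nabla v\in Y$ with $v\in W^{1,1}_{\rm loc}(\overline\Omega)$, and $SY$ is the closure in $Y$ of $C^\infty_{0,\sigma}(\Omega):=\{w\in C_0^\infty(\Omega):\nabla\cdot w=0\}$. This closure refers to the norm for $\Zo(\Omega)$, and to the weak-star topology for $\Bl(\Omega)=\Zo(\Omega)^*$ and $\Mo(\Omega)=\Bl(\Omega)^*$. The \emph{Helmholtz decomposition holds for $Y$} if $Y=GY\oplus SY$ algebraically and topologically. In that case $\mathbf P_Y$ denotes the projection onto $SY$ along $GY$.
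\end{definition}

\begin{theorem}[Sharp Range]\label{thm:range}
Suppose that
\begin{equation}\label{eq:range}
\begin{cases}
\ \frac32\le q\le3\ \text{ and }\ \lambda\le n-q, & \text{if }n\ge3,\\[3pt]
\ \lambda\le2-\frac q2,\ \text{ and either }q\ge\frac43\text{ or }\lambda\ge1, & \text{if }n=2.
\end{cases}
\end{equation}
Then the Helmholtz decomposition holds for $\Zo(\Omega)$, $\Bl(\Omega)$, and $\Mo(\Omega)$ on every bounded or exterior Lipschitz domain $\Omega\subset\R^n$. If \eqref{eq:range} is not satisfied, then there are a bounded Lipschitz domain and an exterior Lipschitz domain on which the decomposition fails for all three spaces.
\end{theorem}

To describe what happens on a fixed domain, we need the following notions.

\begin{definition}[Local Solutions and the Neumann Maximal Operator]
For an open set $U\subset\R^n$, let $\cL(U)$ be the set of functions $u$ on $\Omega\cap U$ with $\nabla u\in L^2(\Omega\cap U)$ and
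\[
\int_\Omega\nabla u\cdot\nabla\phi=0\quad\text{for all }\phi\in C_0^\infty(U).
\]
For $u\in\cL(2I)$ put $e_I(u):=\av{\nabla u}{2,2I}$. Consider the estimates
\begin{align}
\av{\nabla u}{s,I}&\le c\,e_I(u),\label{eq:RH}\\
e_K(u)&\le c\,\big(\ell(I)/\ell(K)\big)^{\gamma}e_I(u),\label{eq:D}
\end{align}
required for all dyadic cubes $K\subset I$ and all $u\in\cL(2I)$, with $c$ independent of them. Let $p_\Omega\in[2,\infty]$ be the supremum of the $s$ for which \eqref{eq:RH} holds, and $\gamma_\Omega$ the infimum of the $\gamma>0$ for which \eqref{eq:D} holds. Finally, set
\[
[f]_I:=\sup\Big\{\frac1{|I|}\int_I|f||\nabla u| : u\in\cL(2I),\ e_I(u)\le1\Big\},
\qquad
\cN f(x):=\sup_{I\ni x,\ I\text{ dyadic}}[f]_I .
\]
\end{definition}

Thus $p_\Omega$ measures the integrability of gradients of local solutions, and $1-\gamma_\Omega$ measures their H\"older regularity.

\begin{theorem}[Helmholtz Decomposition on a Fixed Domain]\label{thm:domain}
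For a Lipschitz domain $\Omega$, the following statements are equivalent.
\begin{itemize}
\item[(I)] The Helmholtz decomposition holds for one of the spaces $\Zo(\Omega)$, $\Bl(\Omega)$, $\Mo(\Omega)$.
\item[(II)] It holds for all three spaces.
\item[(III)] $q<p_\Omega$, $(n-\lambda)/q>\gamma_\Omega$, and $\cN$ is bounded on $\Mo$.
\end{itemize}
The condition on $\cN$ is automatically satisfied if $q>p_\Omega'$ or $\lambda\ge n-1$. When (I)--(III) hold, the three projections agree with $\mathbf P$ on $C_0^\infty(\Omega)$, and
\[
\mathbf P_{\Bl}=(\mathbf P_{\Zo})^*,\qquad \mathbf P_{\Mo}=(\mathbf P_{\Bl})^* .
\]
In particular, $S\Bl=(G\Zo)^\perp$, $G\Bl=(S\Zo)^\perp$, $S\Mo=(G\Bl)^\perp$, and $G\Mo=(S\Bl)^\perp$.
\end{theorem}

\begin{corollary}\label{cor:all}
On a Lipschitz domain $\Omega$, the Helmholtz decomposition holds in all Morrey, Zorko, and block spaces if and only if it holds in $L^q(\Omega)$ for all $1<q<\infty$, and if and only if $\gamma_\Omega=0$. This is the case for bounded or exterior $C^1$ domains and for bounded convex domains, in every dimension $n\ge2$.
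\end{corollary}

The criterion behind these results is not limited to Morrey spaces. Let $\cM$ be the uncentered Hardy--Littlewood maximal operator over cubes. Let $X$ be a Banach function lattice on $\R^n$ with the Fatou property, and let $X'$ be its associate space, so that $X''=X$. We call $X$ \emph{admissible} if both $X$ and $X'$ contain the characteristic functions of cubes and $\cM$ is bounded on both. We say that \emph{$\Q$ is bounded on $X$} if $\|\Q f\|_X\le c\|f\|_X$ for all $f\in L^\infty_c(\Omega)$, the space of bounded fields on $\Omega$ with bounded support.

\begin{theorem}[Boundedness Criterion]\label{thm:general}
Let $\Omega$ be a Lipschitz domain and $X$ an admissible space. Then $\Q$ is bounded on $X$ if and only if $\cN$ is bounded on $X$ and on $X'$.
\end{theorem}

\subsection{Organization of the manuscript}

Section \ref{sec:prelim} fixes the notation and collects facts on maximal operators and on solenoidal fields. Section \ref{sec:aux} concerns local solutions: their basic estimates, an improvement where the boundary is flat, and their representation as projections of bounded fields. In Section \ref{sec:main} we prove Theorem \ref{thm:general}, study $\cN$ in Morrey and block spaces, deduce Theorem \ref{thm:domain} and Corollary \ref{cor:all}, and finally construct the domains that complete the proof of Theorem \ref{thm:range}.

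\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

From now on $\Omega$ is a Lipschitz domain. Constants $c$ may depend on $\Omega$, on the exponents, and on the function spaces, but not on cubes or functions. We write $B_R=B(0,R)$, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $1_E$ for the characteristic function of $E$. We fix a power of two $\ell_0$ so small that $\Omega$ is the region above a Lipschitz graph in each ball of radius $100n\ell_0$ centered on $\partial\Omega$, with a uniform Lipschitz constant.

Let $B=B(x,r)$ with $x\in\overline\Omega$, and let $v_B$ be the mean of $v$ over $B\cap\Omega$. Then $|B\cap\Omega|\ge r^n/c$ if $r\le\operatorname{diam}\Omega$. Moreover, there is $\kappa=\kappa(\Omega)\ge1$ such that, for all $r>0$,
\begin{equation}\label{eq:sub}
|v(y)-v_B|\le c\int_{\Omega\cap\kappa B}\frac{|\nabla v(z)|}{|y-z|^{n-1}}\,dz\quad\text{for a.e. }y\in B\cap\Omega .
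\end{equation}
This is the potential estimate for John domains \cite{Re}. It applies because there is a John domain, with uniformly bounded constant, between $B\cap\Omega$ and $\kappa B\cap\Omega$: a ball, a Lipschitz cylinder, or $\Omega\cap B_R$ with $R$ large.

Let $\hat I$ be the parent of a dyadic cube $I$, and put
\[
\cT:=\{I\text{ dyadic}:5\hat I\cap\partial\Omega\ne\emptyset\},\qquad
\cW:=\{W\in\cT:5W\cap\partial\Omega=\emptyset\}.
\]
The Whitney cubes $W\in\cW$ partition $\R^n\setminus\partial\Omega$. Ancestors of cubes in $\cT$ belong to $\cT$. Each $I\in\cT$ is, up to a null set, the union of the Whitney cubes that it contains, while each dyadic cube outside $\cT$ lies in a Whitney cube. Let $\cT_m(I)$ be the set of $K\in\cT$ with $K\subset I$ and $\ell(K)=2^{-m}\ell(I)$. These cubes lie in $\{\delta\le c2^{-m}\ell(I)\}$, so
\begin{equation}\label{eq:pack}
\sum_{K\in\cT_m(I)}|K|\le c\,2^{-m}|I| .
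\end{equation}
Hence we can fix $m_0$ such that the sets $E_I:=I\setminus\bigcup\cT_{m_0}(I)$ satisfy
\begin{equation}\label{eq:sparse}
|E_I|\ge\tfrac12|I|,\qquad\sum_{I\in\cT}1_{E_I}\le m_0 .
\end{equation}
The second inequality holds because $E_I\cap K=\emptyset$ if $K\in\cT_m(I)$ and $m\ge m_0$.

\subsection{Maximal and Singular Integral Operators}

Restricting the definitions of $\Mo$ and $\Bl$ to dyadic cubes gives equivalent norms. These two spaces have the Fatou property and are associate to each other \cite{ST}. We also use that $C_0^\infty(\Omega)$ is dense in $\Bl(\Omega)$ and that $L^{n/\alpha}(\Omega)\hookrightarrow\Zo(\Omega)$; see \cite[Section 2.2]{FS}. The operator $\cM$ is bounded on $\Mo$ \cite{CF}. It is also bounded on $\Bl$: if $b$ is a block on $I$, then $1_{2I}\cM b$ and $2^{m\alpha}1_{2^{m+1}I\setminus2^mI}\cM b$, $m\ge1$, are bounded multiples of blocks. So $\Mo$ and $\Bl$ are admissible.

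Let $\Q_0$ be the projection onto gradients in $L^2(\R^n)$. It is a multiple of the identity plus a Calder\'on--Zygmund operator, whose maximal truncation we denote by $\Q_0^\sharp$.

\begin{lemma}\label{lem:extra}
Let $X$ be admissible. Then $\Q_0$ and $\Q_0^\sharp$ are bounded on $X$, and
\begin{align}
\Big\|\Big(\sum_j(\cM h_j)^2\Big)^{1/2}\Big\|_X&\le c\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_X,\label{eq:FS}\\
\Big\|\Big(\sum_j\sum_{K\in\cT}\av{h_j}{1,4K}^2\,1_K\Big)^{1/2}\Big\|_X&\le c\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_X.\label{eq:tree}
\end{align}
\end{lemma}

\begin{proof}
We recall Rubio de Francia's extrapolation argument (see \cite{CMP}). Suppose that $\|f\|_{L^2(\omega)}\le c\|g\|_{L^2(\omega)}$ for all $\omega\in A_2$, with $c$ controlled by the $A_2$ constant. Given non-zero $g\in X$ and $h\in X'$, put $G=\sum_{k\ge0}(2\|\cM\|_{X\to X})^{-k}\cM^k|g|$, and define $\tilde G$ from $h$ and $X'$ in the same way. These are $A_1$ weights, so $\omega=\tilde G/G\in A_2$ with a uniform constant. Therefore
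\[
\int|f||h|\le c\|g\|_{L^2(\omega)}\|h\|_{L^2(1/\omega)}\le c\int G\tilde G\le c\|g\|_X\|h\|_{X'} ,
\]
that is, $\|f\|_X\le c\|g\|_X$. The classical weighted inequalities now give the first assertion and \eqref{eq:FS}. Next, \eqref{eq:sparse} gives $\av{h_j}{1,4K}1_K\le2\cM(1_{E_K}\cM h_j)$. So \eqref{eq:tree} follows by applying \eqref{eq:FS}, the bounded overlap in \eqref{eq:sparse}, and \eqref{eq:FS} again.
\end{proof}

\subsection{Approximation by Smooth Functions}

\begin{lemma}\label{lem:orth}
Let $X$ be admissible and let $w\in X$ be a field on $\Omega$ such that
\begin{equation}\label{eq:sol}
\int_\Omega w\cdot\nabla\phi=0\quad\text{for all }\phi\in C_0^\infty(\R^n).
\end{equation}
Then $\int_\Omega w\cdot\nabla v=0$ for all $v\in W^{1,1}_{\rm loc}(\overline\Omega)$ with $\nabla v\in X'$.
\end{lemma}

\begin{proof}
Note that $|w|\cM(\nabla v)\in L^1$. Suppose first that $v$ has bounded support. With a standard mollifier $\rho_\varepsilon$, put $v_\varepsilon=\rho_\varepsilon*(1_\Omega v)/(\rho_\varepsilon*1_\Omega)$. For small $\varepsilon$ the denominator is at least $1/c$ on $\overline\Omega$, so $v_\varepsilon$ agrees on $\Omega$ with a function in $C_0^\infty(\R^n)$. This operation preserves constants. Hence, for $x\in\Omega$ and $B=B(x,\varepsilon)$, \eqref{eq:sub} gives
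\[
|\nabla v_\varepsilon(x)|\le c\,\varepsilon^{-n-1}\int_{B\cap\Omega}|v-v_B|\le c\,\cM(\nabla v)(x).
\]
Since $\nabla v_\varepsilon\to\nabla v$ a.e. in $\Omega$, the claim follows by dominated convergence.

In general, fix $x_0\in\Omega$ and $\chi\in C_0^\infty(B_1)$ equal to $1$ near $0$. Put $v^R=\chi((\cdot-x_0)/R)(v-v_{B(x_0,R)})$. By \eqref{eq:sub}, $|\nabla v^R|\le c\cM(\nabla v)$, so the first case applies to $v^R$. Let $R\to\infty$ and use dominated convergence again.
\end{proof}

For $Y=\Zo(\Omega)$ or $\Mo(\Omega)$ we write $Y'=\Bl(\Omega)$, and for $Y=\Bl(\Omega)$ we write $Y'=\Mo(\Omega)$.

\begin{corollary}\label{cor:GS}
The space $GY$ consists of the fields in $Y$ that annihilate $C^\infty_{0,\sigma}(\Omega)$, and $SY$ consists of the fields in $Y$ that satisfy \eqref{eq:sol}. Both are norm closed, $SY$ annihilates $GY'$, and $GY$ annihilates $SY'$.
\end{corollary}

\begin{proof}
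The description of $GY$ is de Rham's lemma \cite[Lemma III.1.1]{Ga}; the potential is integrable up to the boundary by \eqref{eq:sub}. Fields in $SY$ satisfy \eqref{eq:sol}, since $1_\Omega\nabla\phi\in\Zo(\Omega)\cap\Bl(\Omega)$. Conversely, consider a functional that is continuous in the topology defining $SY$ and vanishes on $C^\infty_{0,\sigma}(\Omega)$. By de Rham's lemma it is given by an element of $GY'$. By Lemma \ref{lem:orth} it vanishes on each $w\in Y$ satisfying \eqref{eq:sol}. So $w\in SY$ by the Hahn--Banach theorem. The remaining claims follow from these descriptions and Lemma \ref{lem:orth}.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

In this section $I,J,K$ are dyadic cubes and $u\in\cL(2I)$, unless stated otherwise. Note that $K\subset I$ implies $2K\subset2I$, and that $2K\subset\frac32I$ if $K\ne I$. In particular,
\begin{equation}\label{eq:triv}
e_K(u)\le(\ell(I)/\ell(K))^{n/2}e_I(u).
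\end{equation}

\subsection{Estimates for Local Solutions}

Since $u$ is harmonic in $\Omega\cap2I$, we have
\begin{equation}\label{eq:int}
\sup_{\frac32I}|\nabla u|\le c\,e_I(u)\quad\text{and}\quad[f]_I\le c\av{f}{1,I},\qquad\text{if }I\in\cW\text{ or }I\notin\cT .
\end{equation}
Thus it suffices to verify \eqref{eq:RH} and \eqref{eq:D} for cubes in $\cT$. Summing over Whitney cubes, we also get
\begin{equation}\label{eq:whit}
\int_I|\nabla u|^s\le c\sum_{m\ge0}\sum_{K\in\cT_m(I)}|K|\,e_K(u)^s,\qquad I\in\cT .
\end{equation}
The first lemma shows that nothing is lost at large scales.

\begin{lemma}\label{lem:large}
For each $\ell_1>0$ there is $c$ such that $e_K(u)\le c\,e_I(u)$ whenever $K\subset I$ and $\ell(K)\ge\ell_1$.
\end{lemma}

\begin{proof}
Fix $R$ with $\partial\Omega\subset B_R$. By \eqref{eq:triv} we may assume that $\ell:=\ell(I)\ge100R$ and $K\ne I$. Normalize $e_I(u)=1$. It suffices to prove
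\begin{equation}\label{eq:large}
\|\nabla u\|_{L^2(\frac32I\cap B_{2R})}+\sup_{\frac32I\setminus B_{2R}}|\nabla u|\le c .
\end{equation}
The mean value inequality gives $|\nabla u|\le c$ on $\frac32I\setminus B_{\ell/20}$. So we may assume that $\frac32I$ meets $B_{\ell/20}$, and then $\overline{B_r}\subset2I$ for $r=\ell/6$. If $\Omega$ is bounded, testing the equation with $u$ gives $\nabla u=0$.

If $\Omega$ is exterior, take a linear extension operator $E$ across $\partial\Omega$ with $\|\nabla Ev\|_{L^2(\R^n\setminus\Omega)}\le c\|\nabla v\|_{L^2(\Omega\cap B_{2R})}$. Let $h$ be harmonic in $B_r$ with $h=u$ on $\partial B_r$. By Dirichlet's principle,
\[
\sup_{B_{3R}}|\nabla h|\le c\av{\nabla h}{2,B_r}\le c\av{\nabla Eu}{2,B_r}\le c .
\]
Testing the equations for $u$ and $h$ with $v=E(u-h)\in W_0^{1,2}(B_r)$ gives
\[
\int_{\Omega\cap B_r}|\nabla v|^2=-\int_{\Omega\cap B_r}\nabla h\cdot\nabla v=\int_{\R^n\setminus\Omega}\nabla h\cdot\nabla v\le c\|\nabla v\|_{L^2(\Omega\cap B_r)} .
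\]
Hence $\|\nabla u\|_{L^2(B_{3R})}\le c$. The mean value inequality now bounds $|\nabla u|$ on $\partial B_{2R}$ as well as on $\partial B_{\ell/20}$, and the maximum principle gives \eqref{eq:large}.
\end{proof}

The bounds $p_\Omega>3$, and $p_\Omega>4$ in the plane, are known for bounded domains; see \cite{Sh1,GS,Ge}. We need the two estimates behind them separately, and at all scales.

\begin{lemma}\label{lem:local}
We have $\gamma_\Omega<1$, and $\gamma_\Omega<1/2$ if $n=2$. Moreover,
\begin{equation}\label{eq:layer}
\sum_{K\in\cT_m(I)}|K|\,e_K(u)^2\le c\,2^{-m}|I|\,e_I(u)^2,\qquad m\ge0,
\end{equation}
and $p_\Omega\ge2+1/\gamma_\Omega$, with $1/0=\infty$.
\end{lemma}

\begin{proof}
\emph{Part 1: the index $\gamma_\Omega$.} Let $\xi\in\partial\Omega$, $0<\rho<r\le\ell_0$, and $u\in\cL(B(\xi,r))$. After flattening the boundary and reflecting evenly, $u$ solves a uniformly elliptic equation in divergence form. De Giorgi's theorem, with the Caccioppoli and Poincar\'e inequalities, gives $\gamma\in(0,1)$ such that
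\begin{equation}\label{eq:DG}
\av{\nabla u}{2,B(\xi,\rho)}\le c\,(r/\rho)^\gamma\av{\nabla u}{2,B(\xi,r)} .
\end{equation}

Let $n=2$. The field $1_\Omega\nabla u$ is divergence-free in $B(\xi,r)$, so it equals $\nabla^\perp v$ with $v\in W^{1,2}(B(\xi,r))$. The function $v$ is harmonic in $\Omega\cap B(\xi,r)$, and we can normalize it to vanish on $B(\xi,r/c)\setminus\Omega$. By the exterior cone condition, on each circle $\partial B(\xi,t)$ with $t<r/c$ it vanishes outside an arc of fixed angle $\theta\in(\pi,2\pi)$. Put $D(t)=\int_{B(\xi,t)}|\nabla v|^2$. Green's formula and Wirtinger's inequality give, for a.e. $t<r/c$,
\[
D(t)=\int_{\partial B(\xi,t)}v\,\partial_tv\le\frac{\theta t}{\pi}\|\partial_\tau v\|_{L^2(\partial B(\xi,t))}\|\partial_tv\|_{L^2(\partial B(\xi,t))}\le\frac{\theta t}{2\pi}D'(t).
\]
So $t^{-2\pi/\theta}D(t)$ is non-decreasing, and \eqref{eq:DG} holds with $\gamma=1-\pi/\theta<1/2$.

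If $K\in\cT$, then $2K\subset B(\xi,c\ell(K))$ for some $\xi\in\partial\Omega$. If also $K\subset I$ and $\ell(K)/\ell(I)$ is small, then $B(\xi,\ell(I)/4)\subset2I$. Thus \eqref{eq:DG} and \eqref{eq:triv} give \eqref{eq:D} when $\ell(I)\le\ell_0$. Lemma \ref{lem:large} removes this restriction.

\emph{Part 2: the estimate \eqref{eq:layer}.} We use the theorem of Jerison and Kenig \cite{JK} (see also \cite[Chapter 2]{Ke}). It says that, for a harmonic $W^{1,2}$ function with $L^2$ Neumann data on a bounded Lipschitz domain with connected boundary, the nontangential maximal function of the gradient is bounded in $L^2$ by the data. The constant depends only on the Lipschitz character.

Let $\xi,r,u$ be as in Part 1. Choose coordinates in which $\xi=0$ and $\Omega$ is locally $\{x_n>\sigma(x')\}$, with $\sigma$ Lipschitz with constant $L$. Apply the theorem in
\[
Z_s=\{|x'|<s,\ \sigma(x')<x_n<10(1+L)s\},\qquad s_0<s<2s_0,\quad s_0=\frac{r}{40(1+L)} .
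\]
The Neumann data vanish on the bottom, so for a.e. $s$ their squared $L^2$ norm is at most $\int_{\Omega\cap\partial Z_s}|\nabla u|^2$. Integrating along vertical segments of length comparable to $t$, and averaging in $s$, we obtain
\[
\int_{B(\xi,r/c)\cap\{\delta<t\}}|\nabla u|^2\le c\,\frac tr\int_{B(\xi,r)}|\nabla u|^2,\qquad t>0 .
\]
For $m\ge1$, the cubes $2K$ with $K\in\cT_m(I)$ have bounded overlap and lie in $\frac32I\cap\{\delta<c2^{-m}\ell(I)\}$. If $\ell(I)\le\ell_0$ and $m$ is large, we cover this set by boundedly many balls $B(\xi,r/c)$ with $r=\ell(I)/8$, and \eqref{eq:layer} follows. For bounded $m$ it follows from \eqref{eq:triv}. If $\ell(I)>\ell_0$, then Lemma \ref{lem:large} and \eqref{eq:pack} give \eqref{eq:layer} as long as $2^{-m}\ell(I)\ge\ell_0$. For larger $m$ we combine this with the previous case, applied to the subcubes of side $\ell_0$.

\emph{Part 3: the index $p_\Omega$.} For $\gamma>\gamma_\Omega$ and $s>2$, estimates \eqref{eq:D} and \eqref{eq:layer} bound the $m$-th term in \eqref{eq:whit} by $c\,2^{m(\gamma(s-2)-1)}|I|e_I(u)^s$. This is summable if $s<2+1/\gamma$.
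\end{proof}

By a covering argument, \eqref{eq:RH} with $s=3$ holds for all cubes, dyadic or not. In such a weak reverse H\"older inequality, the exponent on the right-hand side can be lowered to any positive number \cite{IN}. Therefore
\begin{equation}\label{eq:L1}
e_K(u)\le c\av{\nabla u}{1,4K},\qquad u\in\cL(4K).
\end{equation}

\subsection{Flat Cubes}

We call a dyadic cube $J$ \emph{$\eta$-flat} if there is a half-space $\Pi$ such that $\Omega$ and $\Pi$ coincide in $\{x\in2J:\operatorname{dist}(x,\partial\Pi)>\eta\ell(J)\}$. Let $\cB_\eta$ be the set of dyadic cubes that are not $\eta$-flat. If $J\in\cB_\eta$, then $2J$ meets $\partial\Omega$, so $\cB_\eta\subset\cT$. The next proof is a compactness argument of the kind used for Reifenberg flat domains \cite{BW}.

\begin{lemma}\label{lem:flat}
For each $\varepsilon>0$ there are $\eta,c>0$ such that $e_K(u)\le c\,(\ell(I)/\ell(K))^\varepsilon e_I(u)$ whenever $K\subset I$ and all dyadic $J$ with $K\subsetneq J\subset I$ are $\eta$-flat.
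\end{lemma}

\begin{proof}
Let $J$ be a unit cube and $\Pi$ a half-space, the empty set, or $\R^n$. Let $V$ be divergence-free in $2J$, a gradient in $2J\cap\Pi$, and zero outside $\Pi$. Then even reflection of its potential and the mean value inequality give $|V|\le c_n\av{V}{2,2J}$ on $\frac32J$, with $c_n$ depending only on $n$. Fix $m\ge1$ with $2^{\varepsilon m}>c_n$. By iteration and \eqref{eq:triv}, it suffices to find $\eta$ such that
\[
e_K(u)\le2^{\varepsilon m}e_J(u)\quad\text{if $J$ is $\eta$-flat, $u\in\cL(2J)$, $K\subset J$, and $\ell(K)=2^{-m}\ell(J)$.}
\]
Suppose this fails along a sequence $\eta_k\to0$. Translate and rescale so that $J$ is a fixed unit cube, and let $V_k$ be the rescaled gradients, normalized by $\av{V_k}{2,2J}=1$. Along a subsequence, $K$ is fixed, the half-spaces converge to a set $\Pi$ as above, and $V_k\to V$ weakly in $L^2(2J)$. Near each point of $2J\setminus\partial\Pi$ the fields $V_k$ are eventually harmonic or zero, so the convergence is locally uniform there. By \eqref{eq:RH}, the $V_k$ are bounded in $L^3(\frac32J)$. Hence they converge strongly in $L^2(\frac32J)$. The limit $V$ has the properties listed at the start, so $2^{\varepsilon m}\le\av{V}{2,2K}\le c_n$, a contradiction.
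\end{proof}

\begin{lemma}\label{lem:carleson}
For each $\eta>0$ there is $c$ such that $\sum_{K\in\cB_\eta,\,K\subset I}\ell(K)^{n-1}\le c\,\ell(I)^{n-1}$ for all dyadic $I$.
\end{lemma}

\begin{proof}
We use the following consequence of Dorronsoro's theorem \cite{Do}; see \cite[Part IV, Chapter 2]{DS}. If $\sigma:\R^{n-1}\to\R$ is Lipschitz and $\eta'>0$, then the set
\[
A=\Big\{(z,t):\inf_{a\text{ affine}}\ \sup_{|y-z|<t}|\sigma(y)-a(y)|>\eta't\Big\}
\]
satisfies $\int_0^R\int_{|z-z_0|<R}1_A\,dz\,dt/t\le cR^{n-1}$ for all $z_0$ and $R$.

Let $\ell(I)\le\ell_0$. We may assume that $2I$ meets $\partial\Omega$, so that in $2I$ the domain is the region above the graph of some $\sigma$. Take $\eta'=\eta/(6\sqrt n)$. For $K\in\cB_\eta$ with $K\subset I$, choose a point $(z_K,\sigma(z_K))\in2K$. Then $A$ contains the box
\[
\{|z-z_K|<\ell(K)\}\times\big(3\sqrt n\,\ell(K),\,6\sqrt n\,\ell(K)\big),
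\]
since otherwise the region above the graph of an affine function would show that $K$ is $\eta$-flat. These boxes have bounded overlap, and their $dz\,dt/t$ measure is comparable to $\ell(K)^{n-1}$. This proves the claim for $\ell(I)\le\ell_0$. The general case follows because $\cT$ contains only boundedly many cubes of each side length $\ell\ge\ell_0$.
\end{proof}

\subsection{Local Solutions as Projections of Bounded Fields}

The next lemma converts bounds for $\Q$ into bounds for local solutions.

\begin{lemma}\label{lem:repr}
There is $N_0=N_0(\Omega)$ with the following property. For each dyadic $I$ and $u\in\cL(2I)$, there are fields $F_1,\dots,F_{N_0}$ on $\Omega$ such that
\[
|F_i|\le c\,e_I(u)1_{2I}\qquad\text{and}\qquad|\nabla u|\le\sum_i|\Q F_i|\quad\text{a.e. on }\tfrac32I .
\]
\end{lemma}

\begin{proof}
Normalize $e_I(u)=1$ and put $\ell=\ell(I)$. Fix $\gamma\in(\gamma_\Omega,1)$. Applying \eqref{eq:D} in the dyadic cubes of side $\ell/8$ that tile $\frac74I$, we get $\int_{B(z,\rho)\cap\frac74I}|\nabla u|\le c\rho^{n-\gamma}\ell^\gamma$ for all $z$ and $\rho\le\ell$. Summing over annuli,
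\begin{equation}\label{eq:pot}
\int_{\frac74I}\frac{|\nabla u(y)|}{|y-z|^{n-1}}\,dy\le c\,\ell,\qquad z\in\R^n .
\end{equation}
Cover $\frac32I\cap\Omega$ by at most $N_0$ balls $\frac12B$, where $B$ has radius $\ell/(8\kappa)$ and center in $\frac32I\cap\Omega$. Then $\kappa B\subset\frac74I$. Fix one such $B$. By \eqref{eq:sub} and \eqref{eq:pot}, $|u-u_B|\le c\ell$ on $B\cap\Omega$. Take $\chi\in C_0^\infty(B)$ with $\chi=1$ on $\frac12B$ and $|\nabla\chi|\le c/\ell$, and put $v=\chi(u-u_B)$. For $\phi\in C_0^\infty(\R^n)$, testing the equation for $u$ with $\chi(\phi-\phi_B)$ gives
\[
\int_\Omega\nabla v\cdot\nabla\phi=\int_\Omega(u-u_B)\nabla\chi\cdot\nabla\phi-\int_\Omega(\phi-\phi_B)\nabla\chi\cdot\nabla u .
\]
Both terms are bounded by $c\|\nabla\phi\|_{L^1(\Omega\cap\kappa B)}$. For the second one, use \eqref{eq:sub} for $\phi$, Fubini's theorem, and \eqref{eq:pot}. By the Hahn--Banach theorem there is a field $F$ with $|F|\le c1_{\Omega\cap\kappa B}$ such that $F-\nabla v$ satisfies \eqref{eq:sol}. Lemma \ref{lem:orth} with $X=L^2$ shows that $\Q F=\nabla v$, and this equals $\nabla u$ on $\frac12B$.
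\end{proof}

\section{Proof of the Main Results}\label{sec:main}

\subsection{The Helmholtz Projection in Admissible Spaces}

Let $X$ be admissible. By the Fatou property, the norms of $X$ and $X'$ can be computed by testing against bounded functions with bounded support. Since $\Q$ is symmetric, it is therefore bounded on $X$ if and only if it is bounded on $X'$.

\begin{proof}[Proof of Theorem \ref{thm:general}, sufficiency]
Assume that $\cN$ is bounded on $X$ and $X'$, and let $f,g\in L_c^\infty(\Omega)$. Write $J\sim I$ if $J$ is one of the at most $6^n$ dyadic cubes of side $\ell(I)$ that tile $3\hat I\setminus3I$. In that case $2I\cap2J=\emptyset$. For each $W\in\cW$, the cube $3W$ and the sets $3\hat I\setminus3I$, with $I\supset W$ dyadic, partition $\R^n$. Hence
\begin{equation}\label{eq:split}
|\Q f|\le\sum_{W\in\cW,\,W\subset\Omega}1_W|\Q(f1_{3W})|+\sum_{I\in\cT}\sum_{J\sim I}1_I|\Q(f1_J)| .
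\end{equation}

For the first sum, consider $\mathbf Rh=\Q h-1_\Omega\Q_0h$. This operator is bounded and symmetric on $L^2(\Omega)$, and $\mathbf Rh$ is harmonic in $\Omega$. Since $5W\subset\Omega$, we have $\|\mathbf Rh\|_{L^\infty(3W)}\le c|W|^{-1/2}\|\mathbf Rh\|_{L^2}$. By duality, $\|\mathbf R(f1_{3W})\|_{L^2}\le c|W|^{-1/2}\|f\|_{L^1(3W)}$. Together these give $|\mathbf R(f1_{3W})|\le c\av{f}{1,3W}$ on $W$. So the first sum is at most $|\Q_0f|+\Q_0^\sharp f+c\cM f$, and its norm is at most $c\|f\|_X$ by Lemma \ref{lem:extra}.

For the second sum, note that $\Q h$ is the gradient of an element of $\cL(U)$ whenever $h\in L^2(\Omega)$ vanishes on $U$. Let $J\sim I$ and let $h$ vanish outside $2I$, with $\|h\|_{L^2}=1$. Then
\[
\Big|\int\Q(f1_J)\cdot h\Big|=\Big|\int_Jf\cdot\Q h\Big|\le|J|\,[f]_J\av{\Q h}{2,2J}\le|J|^{1/2}[f]_J .
\]
Thus $\av{\Q(f1_J)}{2,2I}\le[f]_J$, and consequently $\int_I|\Q(f1_J)||g|\le|I|[f]_J[g]_I$. On $I$ we have $[f]_J\le c\cM(\cN f)$ and $[g]_I\le\cN g$. By \eqref{eq:sparse}, the integral of the second sum against $|g|$ is at most
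\[
c\sum_{I\in\cT}\int_{E_I}\cM(\cN f)\,\cN g\le c\|\cM(\cN f)\|_X\|\cN g\|_{X'}\le c\|f\|_X\|g\|_{X'} .\qedhere
\]
\end{proof}

For the converse, call a \emph{family} any finite list $\cF$ of pairs $(I,u)$ with $I\in\cT$ and $u\in\cL(2I)$. Repetitions are allowed, and $\sqcup$ denotes concatenation of lists. Put
\[
\Sigma(\cF):=\Big(\sum_{(I,u)\in\cF}e_I(u)^2\,1_I\Big)^{1/2},\qquad\|\cF\|:=\|\Sigma(\cF)\|_X .
\]
Let $\cF_m$ be obtained from $\cF$ by replacing each $(I,u)$ with all the pairs $(K,u)$, $K\in\cT_m(I)$. Since $\cT$ is closed under taking ancestors, $(\cF_m)_k=\cF_{m+k}$. The last step of the next proof is modeled on Datko's stability theorem for semigroups \cite{Da}.

\begin{lemma}[Geometric Decay]\label{lem:decay}
If $\Q$ is bounded on $X$, then there are $c,\varepsilon>0$ such that $\|\cF_m\|\le c\,2^{-\varepsilon m}\|\cF\|$ for all families $\cF$ and all $m\ge0$.
\end{lemma}

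\begin{proof}
Let $\cF=\{(I_j,u_j)\}$ and $h_j=|\nabla u_j|1_{\frac32I_j}$, and let $F_{j,i}$ be the fields given by Lemma \ref{lem:repr}. By the Grothendieck--Krivine theorem \cite[Theorem 1.f.14]{LT}, a bounded linear operator $T$ between Banach lattices satisfies $\|(\sum|Tx_j|^2)^{1/2}\|\le K_G\|T\|\,\|(\sum|x_j|^2)^{1/2}\|$. We apply this to the matrix entries of $\Q$, on the closure of $L^\infty_c(\Omega)$ in $X$. Since $|F_{j,i}|\le c\cM(e_{I_j}(u_j)1_{I_j})$, estimate \eqref{eq:FS} gives
\[
\Big\|\Big(\sum_jh_j^2\Big)^{1/2}\Big\|_X\le c\Big\|\Big(\sum_{j,i}|\Q F_{j,i}|^2\Big)^{1/2}\Big\|_X\le c\Big\|\Big(\sum_{j,i}|F_{j,i}|^2\Big)^{1/2}\Big\|_X\le c\|\cF\| .
\]
If $K\in\cT_m(I_j)$ with $m\ge3$, then $4K\subset\frac32I_j$, so $e_K(u_j)\le c\av{h_j}{1,4K}$ by \eqref{eq:L1}. Hence \eqref{eq:tree} yields
\begin{equation}\label{eq:datko}
\|\cF_3\sqcup\cF_4\sqcup\dots\sqcup\cF_N\|\le c_1\|\cF\|,
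\end{equation}
with $c_1$ independent of $N$ and $\cF$.

Now apply \eqref{eq:datko} to the family $\mathcal G=\cF_3\sqcup\dots\sqcup\cF_N$. The list $\mathcal G_3\sqcup\dots\sqcup\mathcal G_N$ contains $N-5$ copies of $\cF_N$, namely $(\cF_m)_{N-m}$ for $3\le m\le N-3$. Therefore
\[
\sqrt{N-5}\,\|\cF_N\|\le c_1\|\mathcal G\|\le c_1^2\|\cF\| .
\]
Fix $N$ so large that $\|\cF_N\|\le\frac12\|\cF\|$ for all $\cF$. The lemma follows by iteration, since $\|\cF_m\|\le2^{mn/2}\|\cF\|$ by \eqref{eq:triv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}, necessity]
Let $\Q$ be bounded on $X$, and let $g\in X'$ and $0\le h\in X$. Take a finite set $\cT'\subset\cT$. For each $I\in\cT'$ take any $u_I\in\cL(2I)$ with $e_I(u_I)\le\av{h}{1,I}$. By \eqref{eq:tree}, the family $\cF=\{(I,u_I)\}$ satisfies $\|\cF\|\le c\|h\|_X$. If $x\in W\in\cW$, the cubes of $\cT$ containing $x$ are $W$ and its ancestors, one in each generation. So \eqref{eq:int} gives
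\[
\sum_{I\in\cT'}1_I|\nabla u_I|\le c\sum_{m\ge0}\Sigma(\cF_m)\quad\text{a.e.}
\]
By Lemma \ref{lem:decay}, $\sum_{I\in\cT'}\int_I|g||\nabla u_I|\le c\|g\|_{X'}\|h\|_X$. Taking the supremum over the $u_I$ and then over $\cT'$, we get
\[
\int h\sum_{I\in\cT}[g]_I1_I\le c\|g\|_{X'}\|h\|_X .
\]
By \eqref{eq:int}, $\cN g\le c\cM g+\sum_{I\in\cT}[g]_I1_I$. Hence $\cN$ is bounded on $X'$. Exchanging $X$ and $X'$ completes the proof.
\end{proof}

\subsection{The Neumann Maximal Operator in Morrey and Block Spaces}

\begin{proposition}\label{prop:indices}
If $\Q$ is bounded on $\Mo$, then $q<p_\Omega$ and $\alpha>\gamma_\Omega$. If $q<p_\Omega$ and $\alpha>\gamma_\Omega$, then $\cN$ is bounded on $\Bl$.
\end{proposition}

\begin{proof}
Let $\Q$ be bounded on $\Mo$. Apply Lemma \ref{lem:decay} to a single pair $(I,u)$ with $e_I(u)=1$. We may assume $\varepsilon<\alpha$, and we obtain
\[
\Big\|\sum_{K\in\cT_m(I)}e_K(u)1_K\Big\|_{\Mo}\le c\,2^{-\varepsilon m}\ell(I)^\alpha .
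\]
Testing the Morrey norm on $K$ and on $I$, respectively, gives
\[
e_K(u)\le c\,2^{(\alpha-\varepsilon)m},\qquad\sum_{K\in\cT_m(I)}|K|e_K(u)^q\le c\,2^{-\varepsilon qm}|I| .
\]
The first estimate shows that $\gamma_\Omega\le\alpha-\varepsilon$. Together they bound the series \eqref{eq:whit} by $c|I|$ when $q<s<q+\varepsilon q/\alpha$. So $p_\Omega>q$.

For the second assertion, choose $q<s<p_\Omega$ and $\gamma_\Omega<\gamma<\alpha$. H\"older's inequality and \eqref{eq:RH} give
\begin{equation}\label{eq:Ms}
\cN f\le c\,\cM(|f|^{s'})^{1/s'},
\end{equation}
so $\cN$ is bounded on $L^{q'}$. Let $b$ be a block on a dyadic cube $K$. Then $1_K\cN b$ is a bounded multiple of a block. Outside $K$ we have $\cN b\le\sum_{m\ge1}[b]_{K_m}1_{K_m}$, where $K_m$ is the $m$-th ancestor of $K$. By H\"older's inequality, \eqref{eq:RH}, and \eqref{eq:D},
\[
|K_m|[b]_{K_m}\le c\|b\|_{L^{q'}}|K|^{1/q}2^{\gamma m}\le c\,2^{\gamma m}\ell(K)^\alpha .
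\]
Since $\|1_{K_m}\|_{\Bl}\le|K_m|\ell(K_m)^{-\alpha}$, we conclude that $\|\cN b\|_{\Bl}\le c+c\sum_m2^{(\gamma-\alpha)m}\le c$. This suffices, because $\cN$ is countably subadditive.
\end{proof}

\begin{lemma}\label{lem:alpha}
If $\alpha<1$, then $[f]_I\le c\,\ell(I)^{-\alpha}\|f\|_{\Mo}$ for all dyadic $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:int} we may assume $I\in\cT$. Let $\|f\|_{\Mo}=1$ and $e_I(u)\le1$. On a Whitney cube $W\subset I$ we have $\int_W|f||\nabla u|\le c\ell(W)^{-\alpha}|W|e_W(u)$. By the Cauchy--Schwarz inequality, \eqref{eq:pack}, and \eqref{eq:layer},
\[
\int_I|f||\nabla u|\le c\,\ell(I)^{-\alpha}\sum_{m\ge0}2^{\alpha m}\sum_{K\in\cT_m(I)}|K|e_K(u)\le c\,\ell(I)^{-\alpha}|I|\sum_{m\ge0}2^{(\alpha-1)m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:N}
If $q>p_\Omega'$ or $\lambda\ge n-1$, then $\cN$ is bounded on $\Mo$.
\end{proposition}

\begin{proof}
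If $q>p'_\Omega$, use \eqref{eq:Ms} with $q'<s<p_\Omega$ and the boundedness of $\cM$ on $M_{q/s',\lambda}$.

Let $\lambda\ge n-1$, so that $\alpha\le1/q<1$. Let $\|f\|_{\Mo}=1$ and fix a dyadic cube $J$. On $J$, the cubes containing $J$ contribute at most $c\ell(J)^{-\alpha}$ to $\cN f$, by Lemma \ref{lem:alpha}. The cubes outside $\cT$ contribute at most $c\cM f$. So it suffices to prove
\begin{equation}\label{eq:carl}
\sum_{I\in\cT,\,I\subset J}|I|\,[f]_I^q\le c\,\ell(J)^\lambda .
\end{equation}
Take $\varepsilon=1/(4q')$ and the corresponding $\eta$ from Lemma \ref{lem:flat}. For $I\in\cT$, let $\mathcal S(I)$ be the set of maximal cubes of $\cW\cup\cB_\eta$ contained in $I$. They belong to $\cT$ and partition $I$ up to a null set. By maximality, Lemma \ref{lem:flat} applies to each $K\in\mathcal S(I)$. With $t_K=\ell(K)/\ell(I)$, it gives
\[
[f]_I\le c\sum_{K\in\mathcal S(I)}\frac{|K|}{|I|}\,t_K^{-\varepsilon}[f]_K .
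\]
By \eqref{eq:pack}, $\sum_{K\in\mathcal S(I)}|K|t_K^{-2\varepsilon q'}\le c|I|$. Writing $t_K^{-\varepsilon}=t_K^{-2\varepsilon}t_K^{\varepsilon}$ and using H\"older's inequality, we get
\[
|I|\,[f]_I^q\le c\sum_{K\in\mathcal S(I)}t_K^{\varepsilon q}\,|K|\,[f]_K^q .
\]
For fixed $K$, the factors $t_K^{\varepsilon q}$ are summable over $I\supset K$. So the left-hand side of \eqref{eq:carl} is at most a constant times
\[
\sum_{K\in\cW,\,K\subset J}|K|[f]_K^q+\sum_{K\in\cB_\eta,\,K\subset J}|K|[f]_K^q\le c\int_J|f|^q+c\sum_{K\in\cB_\eta,\,K\subset J}\ell(K)^\lambda,
\]
where we used \eqref{eq:int} and Lemma \ref{lem:alpha}. Since $\ell(K)^\lambda\le\ell(J)^{\lambda-n+1}\ell(K)^{n-1}$, Lemma \ref{lem:carleson} gives \eqref{eq:carl}.
\end{proof}

\subsection{Helmholtz Decomposition on a Fixed Domain}

It remains to relate the boundedness of $\Q$ to the decomposition itself. The next lemma ensures that a decomposition in any of the three spaces is compatible with the one in $L^2$.

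\begin{lemma}\label{lem:dich}
Let $g\in C_0^\infty(\Omega)$. If $q<p_\Omega$ and $\alpha>\gamma_\Omega$, then $\Q g\in\Zo(\Omega)$. Otherwise $\Q g\in\Bl(\Omega)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $g$. The field $\Q g=\nabla u$ is smooth in $\Omega$. If $\Omega$ is exterior, then $u$ is harmonic near infinity, has finite energy, and has zero flux through large spheres. Its expansion in spherical harmonics gives $\nabla u=O(|x|^{-n})$. The function $(1+|x|)^{-n}$ belongs to $L^{n/\alpha}$. It also belongs to $\Bl$, being comparable to $\cM1_{B_1}$. So it suffices to consider $h=1_I\nabla u$ for finitely many small dyadic cubes $I$ that cover a neighborhood of $\partial\Omega$ and satisfy $u\in\cL(2I)$.

Let $q<p_\Omega$ and $\gamma_\Omega<\gamma<\alpha$, and put $h_t=h1_{\{|h|>t\}}$. By \eqref{eq:RH} and \eqref{eq:D}, we have $h\in L^q$ and, for all dyadic $K$,
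\[
\ell(K)^\alpha\av{h_t}{q,K}\le\min\big\{c\,\ell(K)^{\alpha-\gamma},\ \ell(K)^{-\lambda/q}\|h_t\|_{L^q}\big\}.
\]
So $\|h_t\|_{\Mo}\to0$ as $t\to\infty$. Since $h-h_t\in L^{n/\alpha}(\Omega)$, it follows that $h\in\Zo(\Omega)$.

In the remaining case, Lemma \ref{lem:local} shows that $q>2$ or $\alpha<1$. If $q>2$, then $h\in L^2(I)\subset L^{q'}(I)$ is a multiple of a block. If $\alpha<1$, then $h\in(\Mo)'=\Bl$ by Lemma \ref{lem:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
By Theorem \ref{thm:general} and Proposition \ref{prop:indices}, statement (III) is equivalent to the boundedness of $\Q$ on $\Mo$. The assertion about $\cN$ is Proposition \ref{prop:N}, and (II) clearly implies (I). We will use the following consequence of Corollary \ref{cor:GS}, valid for each of the three spaces $Y$:
\begin{equation}\label{eq:comp}
g\in C_0^\infty(\Omega),\ \Q g\in Y\quad\Longrightarrow\quad\Q g\in GY,\ g-\Q g\in SY .
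\end{equation}

\emph{(I) implies (III).} Let the decomposition hold for $Y$, and let $\Q_Y$ be the bounded projection onto $GY$. By Lemma \ref{lem:dich}, $\Q$ maps $C_0^\infty(\Omega)$ into $Y$ or into $Y'$. In the first case, $\Q_Y=\Q$ on $C_0^\infty(\Omega)$ by \eqref{eq:comp}. In the second case, \eqref{eq:comp} for $Y'$ and Corollary \ref{cor:GS} give, for $f,g\in C_0^\infty(\Omega)$,
\[
\int\Q_Yf\cdot g=\int\Q_Yf\cdot\Q g=\int f\cdot\Q g=\int\Q f\cdot g,
\]
so again $\Q_Y=\Q$ on $C_0^\infty(\Omega)$. Since $\Q$ is symmetric, in all cases
\[
\Big|\int\Q f\cdot g\Big|\le c\|f\|_{\Mo}\|g\|_{\Bl},\qquad f,g\in C_0^\infty(\Omega).
\]
This extends to $f,g\in L_c^\infty(\Omega)$ by approximation in $L^s$, $s=\max\{2,q',n/\alpha\}$, with supports in a fixed ball. Hence $\Q$ is bounded on $\Mo$.

\emph{(III) implies (II).} Now $\Q$ is bounded on $\Mo$ and on $\Bl$. By Lemma \ref{lem:dich}, it maps $C_0^\infty(\Omega)$ into all three spaces. If $h\in GY\cap SY$ and $g\in C_0^\infty(\Omega)$, then \eqref{eq:comp} for $Y'$ and Corollary \ref{cor:GS} give $\int h\cdot g=\int h\cdot\Q g+\int h\cdot(g-\Q g)=0$. So $GY\cap SY=\{0\}$ for all three spaces.

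For $Y=\Zo(\Omega)$ or $\Bl(\Omega)$, the operator $\Q$ extends by density from $C_0^\infty(\Omega)$ to a bounded operator $\Q_Y$ on $Y$. Since $GY$ and $SY$ are closed, \eqref{eq:comp} gives $\Q_Yf\in GY$ and $f-\Q_Yf\in SY$ for all $f\in Y$. This is the decomposition for these two spaces. By symmetry and density, $\Q_{\Bl}=(\Q_{\Zo})^*$.

Finally, put $\Q_{\Mo}=(\Q_{\Bl})^*$ and let $f\in\Mo(\Omega)$. The operator $\Q_{\Bl}$ vanishes on $C^\infty_{0,\sigma}(\Omega)$ and fixes $1_\Omega\nabla\phi$ for $\phi\in C_0^\infty(\R^n)$. Hence $\Q_{\Mo}f$ annihilates $C^\infty_{0,\sigma}(\Omega)$, and $f-\Q_{\Mo}f$ satisfies \eqref{eq:sol}. By Corollary \ref{cor:GS}, this is the decomposition for $\Mo(\Omega)$. The annihilator relations follow from the identities between the projections.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
If $\gamma_\Omega=0$, then $p_\Omega=\infty$ by Lemma \ref{lem:local}, and Theorem \ref{thm:domain} gives the decomposition for all $q$ and $\lambda$. The case $\lambda=0$ is that of $L^q(\Omega)$. If the decomposition holds in every $L^q(\Omega)$, the same theorem gives $\gamma_\Omega<n/q$ for all $q$, so $\gamma_\Omega=0$. For a $C^1$ domain and any $\eta>0$, all sufficiently small cubes are $\eta$-flat, so $\gamma_\Omega=0$ by Lemmas \ref{lem:flat} and \ref{lem:large}. For bounded convex domains, the decomposition in every $L^q(\Omega)$ is proved in \cite{GS}.
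\end{proof}

\subsection{The Sharp Range}

Put $(d,\gamma_*,p_*)=(3,1,3)$ if $n\ge3$, and $(d,\gamma_*,p_*)=(2,\frac12,4)$ if $n=2$. In both cases $p_*=2+1/\gamma_*=d/\gamma_*$. Condition \eqref{eq:range} can be written as
\begin{equation}\label{eq:range2}
q\le p_*,\qquad\alpha\ge\gamma_*,\qquad\text{and}\qquad\big(q\ge p_*'\ \text{ or }\ \lambda\ge n-1\big),
\end{equation}
because $\alpha\ge1$ excludes $\lambda\ge n-1$. We start from singular solutions in cones, the usual source of counterexamples in the Lebesgue scale.

\begin{lemma}\label{lem:cone}
There are $\beta\in(0,\gamma_*)$ arbitrarily close to $\gamma_*$ with the following property. For some Lipschitz function $\sigma$ on $\R^{d-1}$, positively homogeneous of degree one, the cone $\Gamma=\{y\in\R^d:y_d>\sigma(y')\}$ carries a non-zero function $u$, homogeneous of degree $1-\beta$, with $\nabla u\in L^2_{\rm loc}(\overline\Gamma)$ and $\int_\Gamma\nabla u\cdot\nabla\phi=0$ for all $\phi\in C_0^\infty(\R^d)$.
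\end{lemma}

\begin{proof}
For $d=2$, take a sector of opening $\theta$ close to $2\pi$ and $u=r^{\pi/\theta}\cos(\pi\vartheta/\theta)$, where the angle $\vartheta$ is measured from one side. Then $\beta=1-\pi/\theta$.

For $d=3$, take $\sigma=L(|y_1|-|y_2|)$ with $L$ large. The set $\omega=\Gamma\cap S^2$ is a connected Lipschitz domain in the sphere, symmetric under $y_2\mapsto-y_2$. It meets the plane $y_2=0$ only within geodesic distance $1/L$ of the north pole. Let $\zeta$ be the logarithmic cutoff that vanishes within distance $2/L$ of the pole and equals $1$ beyond distance $1$. Then $\zeta\operatorname{sgn}y_2\in W^{1,2}(\omega)$ has mean zero and Dirichlet integral $O(1/\log L)$. Its $L^2$ norm is bounded below, since $\omega\supset S^2\cap\{y_3>0,\ |y_1|<|y_2|\}$. So the first positive Neumann eigenvalue $\Lambda$ of $\omega$ tends to $0$ as $L\to\infty$. Let $\Theta$ be a corresponding eigenfunction, let $\nu>0$ solve $\nu(\nu+1)=\Lambda$, and take $u=|y|^\nu\Theta(y/|y|)$ and $\beta=1-\nu$.

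In both cases the weak equation holds away from the vertex. It holds across the vertex by a cutoff argument, since $t^{-1}\int_{\Gamma\cap B_t}|\nabla u|=c\,t^{d-1-\beta}\to0$ as $t\to0$.
\end{proof}

\begin{proposition}[Arrays of Cones]\label{prop:array}
For each $\beta$ as in Lemma \ref{lem:cone} there are a bounded and an exterior Lipschitz domain $\Omega\subset\R^n$ such that $\gamma_\Omega\ge\beta$, $p_\Omega\le d/\beta$, and $\cN$ is unbounded on $\Mo$ whenever $q'\ge d/\beta$ and $\lambda<n-1$.
\end{proposition}

\begin{proof}
By adding $n-d$ horizontal dummy variables, we regard $\sigma$ as a function on $\R^{n-1}$ and $u$ as a function on $\Gamma=\{x_n>\sigma(x')\}\subset\R^n$. Take $\chi\in C_0^\infty((-4,4)^{n-1})$ with $\chi=1$ on $[-2,2]^{n-1}$. For $k\ge1$ put
\[
r_k=4^{-k},\qquad Z_k=\{8r_kj:j\in\mathbb Z^{n-1},\ 2^k<j_i<2^{k+1}\text{ for all }i\},
\]
and define
\[
\psi(x')=\sum_{k\ge1}\sum_{z\in Z_k}r_k\,(\chi\sigma)\Big(\frac{x'-z}{r_k}\Big).
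\]
The terms have disjoint supports, those with index $k$ lying in $(2^{3-k},2^{4-k})^{n-1}$, and they have the same Lipschitz constant. So $\psi$ is Lipschitz with compact support. For $R$ large, let $\Omega$ be either
\[
\{|x'|<R,\ \psi(x')<x_n<R\}\qquad\text{or}\qquad\R^n\setminus\{|x'|\le R,\ -R\le x_n\le\psi(x')\}.
\]
Identify $z\in Z_k$ with $(z,0)\in\R^n$. In the cube $z+r_k(-2,2)^n$, the domain $\Omega$ coincides with $z+\Gamma$, and $u_z(x)=r_ku((x-z)/r_k)$ is a local solution.

For a fixed $z$ and small dyadic cubes $K=z+[0,2^{-m})^n$, homogeneity gives $e_K(u_z)=c_z\ell(K)^{-\beta}$ with $c_z>0$. So $\gamma_\Omega\ge\beta$. Homogeneity also shows that $\nabla u\notin L^{d/\beta}(I_0)$ for at least one unit dyadic cube $I_0$ with a vertex at the origin. So $p_\Omega\le d/\beta$.

Now let $q'\ge d/\beta$ and $\lambda<n-1$, and normalize $\av{\nabla u}{2,2I_0}=1$. Since $\nabla u\notin L^{q'}(I_0)$, for each $T>0$ there is a bounded $g\ge0$, vanishing outside $I_0\cap\Gamma$, with $\|g\|_{L^q}=1$ and $\int g|\nabla u|\ge T$. Put
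\[
f_k(x)=\sum_{z\in Z_k}g\Big(\frac{x-z}{r_k}\Big).
\]
Testing with $u_z$ shows that $\cN f_k\ge T$ on each dyadic cube $I_z=z+r_kI_0$, $z\in Z_k$. There are $(2^k-1)^{n-1}$ of these disjoint cubes, and they lie in a cube of side $c2^kr_k$. Hence
\[
\|\cN f_k\|_{\Mo}^q\ge c^{-1}T^q\,r_k^{n-\lambda}\,2^{k(n-1-\lambda)} .
\]
On the other hand, let $J$ be a dyadic cube of side $tr_k$. If $t\le1$, then $\ell(J)^{-\lambda}\int_J|f_k|^q\le r_k^{n-\lambda}\|g\|_{L^\infty}^q$. If $t\ge1$, then $J$ contains at most $\min\{t,2^k\}^{n-1}$ of the cubes $I_z$, and each contributes $r_k^n$ to $\int_J|f_k|^q$. Therefore
\[
\|f_k\|_{\Mo}^q\le c\,r_k^{n-\lambda}\big(\|g\|_{L^\infty}^q+2^{k(n-1-\lambda)}\big).
\]
The constants do not depend on $g$, $T$, or $k$. Since $\lambda<n-1$, letting $k\to\infty$ shows that the norm of $\cN$ on $\Mo$ is at least $T/c$. As $T$ is arbitrary, $\cN$ is unbounded.
\end{proof}

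\begin{proof}[Proof of Theorem \ref{thm:range}]
By Lemma \ref{lem:local}, every Lipschitz domain has $\gamma_\Omega<\gamma_*$ and $p_\Omega>p_*$. So \eqref{eq:range2} implies that $q<p_\Omega$, that $\alpha>\gamma_\Omega$, and that $q>p_\Omega'$ or $\lambda\ge n-1$. Theorem \ref{thm:domain} then gives the decomposition.

If \eqref{eq:range2} fails, we can take $\beta$ so close to $\gamma_*$ that one of the following holds: $q>d/\beta$; or $\alpha<\beta$; or $q'>d/\beta$ and $\lambda<n-1$. In each case, statement (III) of Theorem \ref{thm:domain} fails for both domains of Proposition \ref{prop:array}. Hence the decomposition fails on them for all three spaces.
\end{proof}

\begin{remark}
Let $n=2$ and $1<q<4/3$, and take a domain from Proposition \ref{prop:array} with $2/\beta\le q'$. On this single domain, the decomposition holds for $M_{q,1}(\Omega)$ and fails for $\Mo(\Omega)$ for every $0\le\lambda<1$, in particular for $L^q(\Omega)$. So the set of exponents for which the decomposition holds on a given domain need not be open.
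\end{remark}

\begin{remark}
When $q\le p'_\Omega$ and $\lambda<n-1$, the operator $\cN$ may also be bounded. Let $\Omega\subset\R^2$ be bounded and smooth except at the origin, near which it is a sector of opening $\theta\in(\pi,2\pi)$, and put $\beta=1-\pi/\theta$. Separation of variables and Schauder estimates give $|\nabla u(x)|\le c(1+\ell(I)/|x|)^\beta e_I(u)$ on $\frac32I$, so $\gamma_\Omega=\beta$ and $p_\Omega=2/\beta$. If $\alpha<2-\beta$, summing over annuli gives $[f]_I\le c\ell(I)^{-\alpha}\|f\|_{\Mo}$ when $0\in2I$, while $[f]_I\le c\av{f}{1,I}$ otherwise. Thus $\cN f\le c\cM f+c|x|^{-\alpha}\|f\|_{\Mo}$, and $|x|^{-\alpha}\in\Mo$ if $\lambda>0$. So the decomposition holds whenever $\lambda>0$ and $\beta<\alpha<2-\beta$, however close $q$ is to $1$. This is why Proposition \ref{prop:array} uses arrays of cones and not a single one.
\end{remark}

\begin{thebibliography}{99}

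\bibitem{BFP} F. Bernicot, D. Frey, S. Petermichl, Sharp weighted norm estimates beyond Calder\'on--Zygmund theory, Anal. PDE 9 (2016), 1079--1113.

\bibitem{BW} S.-S. Byun, L. Wang, The conormal derivative problem for elliptic equations with BMO coefficients on Reifenberg flat domains, Proc. London Math. Soc. 90 (2005), 245--272.

\bibitem{CF} F. Chiarenza, M. Frasca, Morrey spaces and Hardy--Littlewood maximal function, Rend. Mat. Appl. 7 (1987), 273--279.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, C. P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{Da} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, J. Math. Anal. Appl. 32 (1970), 610--616.

\bibitem{DS} G. David, S. Semmes, \emph{Analysis of and on Uniformly Rectifiable Sets}, Amer. Math. Soc., 1993.

\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces, Proc. Amer. Math. Soc. 95 (1985), 21--31.

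\bibitem{FMM} E. Fabes, O. Mendez, M. Mitrea, Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains, J. Funct. Anal. 159 (1998), 323--368.

\bibitem{FS} L. C. F. Ferreira, M. G. Santana, On the Helmholtz decomposition in Morrey and block spaces, arXiv:2411.12143.

\bibitem{Fr} A. Fr\"ohlich, The Helmholtz decomposition of weighted $L^q$-spaces for Muckenhoupt weights, Ann. Univ. Ferrara 46 (2000), 11--19.

\bibitem{FM} D. Fujiwara, H. Morimoto, An $L_r$-theorem of the Helmholtz decomposition of vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 685--700.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Ge} J. Geng, $W^{1,p}$ estimates for elliptic problems with Neumann boundary conditions in Lipschitz domains, Adv. Math. 229 (2012), 2427--2448.

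\bibitem{GS} J. Geng, Z. Shen, The Neumann problem and Helmholtz decomposition in convex domains, J. Funct. Anal. 259 (2010), 2147--2164.

\bibitem{IN} T. Iwaniec, C. A. Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 267--282.

\bibitem{JK} D. Jerison, C. E. Kenig, The Neumann problem on Lipschitz domains, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{Ke} C. E. Kenig, \emph{Harmonic Analysis Techniques for Second Order Elliptic Boundary Value Problems}, CBMS 83, Amer. Math. Soc., 1994.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Mi} D. Mitrea, Sharp $L^p$-Hodge decompositions for Lipschitz domains in $\R^2$, Adv. Differential Equations 7 (2002), 343--364.

\bibitem{Re} Yu. G. Reshetnyak, Integral representations of differentiable functions in domains with nonsmooth boundary, Siberian Math. J. 21 (1980), 833--839.

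\bibitem{Ru} D. V. Rutsky, $A_1$-regularity and boundedness of Calder\'on--Zygmund operators, arXiv:1304.3264.

\bibitem{ST} Y. Sawano, H. Tanaka, The Fatou property of block spaces, J. Math. Sci. Univ. Tokyo 22 (2015), 663--683; arXiv:1404.2688.

\bibitem{SeS} B. Sengupta, S. Sil, Morrey--Lorentz estimates for Hodge-type systems, arXiv:2403.18387.

\bibitem{Sh1} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005), 173--197.

\bibitem{Sh2} Z. Shen, Weighted $L^2$ estimates for elliptic homogenization in Lipschitz domains, arXiv:2004.03087.

\bibitem{SS} C. G. Simader, H. Sohr, A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains, in \emph{Mathematical Problems Relating to the Navier--Stokes Equation}, World Scientific, 1992, 1--35.

\bibitem{TW} P. Tolksdorf, K. Watanabe, The Navier--Stokes equations in exterior Lipschitz domains: $L^p$-theory, arXiv:1906.02713.

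\bibitem{Tr} G. M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\bibitem{YCYY} S. Yang, D.-C. Chang, D. Yang, W. Yuan, Weighted gradient estimates for elliptic problems with Neumann boundary conditions in Lipschitz and (semi-)convex domains, J. Differential Equations 268 (2020), 2510--2550.

\bibitem{YYY} S. Yang, D. Yang, W. Yuan, Weighted global regularity estimates for elliptic problems with Robin boundary conditions in Lipschitz domains, arXiv:2003.07609.

\end{thebibliography}

\end{document}
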